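\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[left=3cm, top=3.5cm, bottom=3.5cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ha}{\hat{a}}
\newcommand{\hy}{\hat{y}}
\newcommand{\hx}{\hat{\xi}}
\newcommand{\ho}{\hat{\omega}}
\newcommand{\vo}{\vec{\omega}}
\newcommand{\tl}{\tilde{\lambda}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\DeclareMathOperator*{\res}{Res}
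\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}
\allowdisplaybreaks[1]

\begin{document}

\title[Frobenius manifolds and Whitham hierarchies]
{A Short Construction of the Frobenius Manifolds Underlying the Genus-Zero Whitham Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorems of Ma, Wu and Zuo on the infinite-dimensional Frobenius manifolds whose principal hierarchies extend the genus-zero Whitham hierarchies. The multiplication and the flat connection are both read off from one Cauchy integral. A single lemma on contour integrals then yields the potential and all the flows, including the logarithmic ones.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A Frobenius manifold of charge $d$, in the sense of Dubrovin \cite{Dub}, carries a flat metric $\eta=\la\ ,\ \ra$, a commutative associative multiplication $\circ$ of tangent vectors with a parallel unit $e$, and a vector field $E$. The tensor $c(X,Y,Z)=\la X\circ Y,Z\ra$ must locally be the third covariant derivative of a potential, and
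\begin{equation}\label{axE}
\nabla\nabla E=0,\qquad \Lie_E\circ=\circ,\qquad \Lie_E\eta=(2-d)\eta .
\end{equation}
These data give rise to the principal hierarchy, a family of Hamiltonian flows on the loop space \cite{Dub,DZ}.

Hierarchies in $2+1$ dimensions call for Frobenius manifolds of infinite dimension. Carlet, Dubrovin and Mertens \cite{CDM} built one for the 2D Toda lattice, and its principal hierarchy was found in \cite{CM}. Further examples appear in \cite{WX,WZ,Rai,Sz}. Our subject is Krichever's genus-zero Whitham hierarchy \cite{Kr}. Its unknowns are a Laurent series $\lambda_0=z+O(z^{-1})$ at $\varphi_0=\infty$ and Laurent series $\lambda_1,\dots,\lambda_m$ with simple poles at movable points $\varphi_1,\dots,\varphi_m$. Its flows are $\p\lambda_i/\p s=\{B,\lambda_i\}$ for $0\le i\le m$, where $B$ is one of
\begin{equation}\label{whitham}
(\lambda_0^k)_{\infty,\ge0},\qquad -(\lambda_j^k)_{\varphi_j,<0},\qquad \log(z-\varphi_j)\qquad (k\ge1,\ 1\le j\le m).
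\end{equation}
Here $\{f,g\}=f'\p_xg-g'\p_xf$, a prime means $\p/\p z$, and the subscripts select the polynomial part at $\infty$ and the principal part at $\varphi_j$.

Ma, Wu and Zuo \cite{MWZ} constructed Frobenius manifolds $\cM$ whose principal hierarchies contain these flows; for $m=1$ see \cite{MWZ1,Ma1}. They start from a multiplication of covectors and check its associativity by cases. They then compute ten families of components of $c$ and compare them with the third derivatives of a double integral. Their logarithmic Hamiltonians are treated by analytic continuation from a subset of $\cM$. The later papers \cite{MaO,MaS} take this construction as their starting point.

We prove the same theorems without these steps. We define the multiplication directly on tangent vectors by a division formula
\[
X\circ Y=XY-\lambda'K(X,Y),
\]
where $K$ is a Cauchy integral. Associativity follows from Liouville's theorem, and invariance from the residue theorem. The Levi-Civita connection involves the same $K$, so one integration by parts gives the recursion for the Hamiltonians. Logarithms are included by integrating over graphs instead of circles. The first step of the recursion produces the potential.

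Several ingredients have precedents. For one polynomial, the division formula is the Landau--Ginzburg product \cite{DVV}. The function $K$ occurs in the formula for the connection in \cite[Section~3.2]{MWZ}. In Ma's paper \cite{MaO} it is the Hessian of an open potential, and the division formula is one of the open WDVV equations (compare \cite{Al}). There the formula is deduced from the Frobenius structure, whereas we deduce the structure from the formula. The function $\sigma_X$ and the kernel \eqref{CX} below are counterparts of the canonical coordinates and of the cotangent product of \cite{CDM}. For the circles $\gamma_i$, the recursion \eqref{hess} is obtained by another argument in \cite[Section~3.3]{MWZ}; see also \cite{CM}. Cauchy kernels give Lax equations on finite-dimensional Hurwitz spaces in \cite{MaH}. Recovering a potential from the Euler field is a standard device, see \cite[Section~2]{Sz}. None of these results is assumed below.

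\subsection{Main results}

We first recall the objects of \cite{MWZ}. Take disjoint closed disks $D_1,\dots,D_m\subset\mathbb{C}$, $m\ge1$, with counterclockwise boundaries $\gamma_i$, and put $\gamma=\bigcup\gamma_i$. Write $\cH$ for the ring of holomorphic germs along $\gamma$, and $\one_{\gamma_i}\in\cH$ for the characteristic function of $\gamma_i$. Each $f\in\cH$ is uniquely $f_++f_-$, where $f_+$ extends holomorphically to the disks, and $f_-$ extends to their exterior and vanishes at $\infty$. We set
\[
\Pi f=(f_-,-f_+).
\]
Operations on pairs are componentwise, and a single function $g$ also stands for the pair $(g,g)$.

Fix positive integers $n_0,\dots,n_m$ and nonzero integers $d_1,\dots,d_m$. The space $\cM$ consists of the pairs $\lambda=(a,\ha)\in\cH\times\cH$ with the following properties.
\begin{enumerate}
\item[(C1)] The function $a$ is meromorphic in the exterior, its only pole is $\varphi_0=\infty$, and $a=z^{n_0}+O(z^{n_0-2})$ there. The function $\ha$ is meromorphic in each $D_k$ with one pole $\varphi_k$, of order exactly $n_k$.
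\item[(C2)] Near $\gamma_i$ the function $\zeta=a-\ha$ equals $w_i^{d_i}$, where $w_i$ is holomorphic, $w_i'\neq0$ on $\gamma_i$, and $w_i(\gamma_i)$ has winding number $1$ about $0$.
\end{enumerate}
We regard $\lambda$ as one function on $\mathbb{P}^1\setminus\gamma$ with jump $\zeta$, and identify a tangent vector $X$ with $\p_X\lambda$. With $\ell=a_++\ha_-$, the metric is
\begin{equation}\label{metric}
\la X,Y\ra=-\frac1{2\pi\ii}\oint_\gamma\frac{\p_X\zeta\,\p_Y\zeta}{\zeta'}\,dz-\sum_{k=0}^m\res_{z=\varphi_k}\frac{\p_X\ell\,\p_Y\ell}{\ell'}\,dz .
\end{equation}

Let $\lambda_k=\lambda^{1/n_k}$ near $\varphi_k$. Define
\begin{equation}\label{coord}
t_{i,s}=\frac1{2\pi\ii}\oint_{\gamma_i}\frac{z\,dw_i}{w_i^{s+1}},\qquad
z=\lambda_0-\sum_{j\ge1}h_{0,j}\lambda_0^{-j},\qquad
z=\sum_{r\ge0}h_{k,r}\lambda_k^{-r}\quad(k\ge1).
\end{equation}
The set $\mathbf{u}$ consists of the $t_{i,s}$ with $s\in\mathbb{Z}$, the $h_{0,j}$ with $1\le j<n_0$, and the $h_{k,r}$ with $0\le r\le n_k$. (In \cite{MWZ} the roots of $\ell$ are used. This gives the same $\mathbf{u}$, because $\lambda/\ell-1$ vanishes to order at least $n_0+1$ at $\infty$ and $n_k$ at $\varphi_k$.) Writing $\p_u=\p/\p u$, put
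\begin{equation}\label{eE}
e=\begin{cases}\sum_{i=1}^m(\p_{t_{i,0}}+\p_{h_{i,0}}),&n_0=1,\\[2pt]
\frac1{n_0}\p_{h_{0,n_0-1}},&n_0\ge2,\end{cases}
\qquad\qquad E=\lambda-\frac{z}{n_0}\lambda' .
\end{equation}
We shall see that in coordinates $E=\sum_u(\deg u)\,u\,\p_u$, where
\[
\deg t_{i,s}=\frac1{n_0}-\frac s{d_i},\qquad \deg h_{0,j}=\frac{1+j}{n_0},\qquad \deg h_{k,r}=\frac1{n_0}+\frac r{n_k}.
\]

Our definition of the multiplication is
\begin{align}
X\circ Y&=XY-\lambda'K(X,Y),\label{prod}\\
K(X,Y)&=\Pi\Big(\frac{\p_X\zeta\,\p_Y\zeta}{\zeta'}\Big)+\Big(\frac{XY}{\lambda'}\Big)_{\infty,\ge0}+\sum_{k=1}^m\Big(\frac{XY}{\lambda'}\Big)_{\varphi_k,<0}.\label{K}
\end{align}
The definition in \cite{MWZ} instead transports the product
\begin{equation}\label{coprod}
\begin{split}
\vo_1\circ\vo_2=\big(&\omega_2(\omega_1a')_+-\omega_1(\omega_2a')_--\omega_2(\ho_1\ha')_--\omega_1(\ho_2\ha')_-,\\
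&\ho_2(\ho_1\ha')_+-\ho_1(\ho_2\ha')_-+\ho_1(\omega_2a')_++\ho_2(\omega_1a')_+\big)
\end{split}
\end{equation}
of pairs $\vo=(\omega,\ho)\in\cH\times\cH$ to the tangent space by the map
\begin{equation}\label{etamap}
\eta(\vo)=\lambda'\,\Pi(\omega+\ho)-\Pi(\omega a'+\ho\ha').
\end{equation}

\begin{thm}\label{thm1}
The formulas \eqref{metric}, \eqref{eE} and \eqref{prod} make $\cM$ a Frobenius manifold of charge $d=1-2/n_0$, with flat coordinates $\mathbf{u}$. The multiplication is that of \cite{MWZ}: the map \eqref{etamap} is onto $T_\lambda\cM$, and $\eta(\vo_1\circ\vo_2)=\eta(\vo_1)\circ\eta(\vo_2)$.
\end{thm}

For $p\ge0$ put $c_p=\sum_{s=1}^p1/s$ and
\[
g_{p,\epsilon}(y)=\frac{\Gamma(1-\epsilon)}{\Gamma(2+p-\epsilon)}\,y^{1+p-\epsilon}.
\]

\begin{thm}\label{thm2}
The flows of the principal hierarchy of $\cM$ are
\[
\frac{\p\lambda}{\p T^{u,p}}=\{B_{u,p},\lambda\},\qquad u\in\mathbf{u},\quad p\ge0,
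\]
where, for $s\neq-d_i$ and $r\ne n_k$,
\begin{gather*}
B_{t_{i,s},p}=-\frac{d_i}{s+d_i}\,\Pi\Big(w_i^s\,\frac{a^{p+1}-\ha^{p+1}}{(p+1)!}\,\one_{\gamma_i}\Big),\\
B_{h_{0,j},p}=\big(g_{p,j/n_0}(a)\big)_{\infty,\ge0},\qquad
B_{h_{k,r},p}=-\big(g_{p,r/n_k}(\ha)\big)_{\varphi_k,<0},\\
B_{t_{i,-d_i},p}=d_iA_{i,p},\qquad B_{h_{i,n_i},p}=n_i(\hat A_{i,p}-A_{i,p}),
\end{gather*}
and
\begin{align*}
p!\,A_{i,p}={}&\Pi\Big(a^p\log\frac{z-\varphi_i}{w_i}\,\one_{\gamma_i}+\sum_{j\ne i}a^p\log(z-\varphi_i)\,\one_{\gamma_j}\Big)\\
&-\Big(a^p\Big(\log\frac{\lambda_0}{z-\varphi_i}-\frac{c_p}{n_0}\Big)\Big)_{\infty,\ge0}-\big(a^p\log(z-\varphi_i),\,0\big),\\
p!\,\hat A_{i,p}={}&\Pi\Big(\ha^p\log\frac{z-\varphi_i}{w_i}\,\one_{\gamma_i}\Big)\\
&-\Big(\ha^p\Big(\log\big((z-\varphi_i)\lambda_i\big)-\frac{c_p}{n_i}\Big)\Big)_{\varphi_i,<0}+\big(0,\,\ha^p\log(z-\varphi_i)\one_{\gamma_i}\big).
\end{align*}
\end{thm}

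\begin{cor}\label{cor}
With $\lambda_k=\lambda^{1/n_k}$, every Whitham flow \eqref{whitham} is a finite linear combination, with constant coefficients, of flows of the principal hierarchy of $\cM$.
\end{cor}

These are Theorems~1.1 and~1.2 and Corollary~1.3 of \cite{MWZ}, with one misprint corrected. The first flow is printed there with $p$ in place of $p+1$, which would make it vanish for $p=0$. The Hamiltonians of \cite{MWZ} and the formulas of \cite{MaO} have $p+1$.

Section~2 proves Theorem~\ref{thm1}. Section~3 proves Theorem~\ref{thm2} and Corollary~\ref{cor}, and Section~4 contains closing remarks.

\section{Frobenius manifold structure on $\cM$}

Since $\lambda=\ell+\Pi\zeta$, a point of $\cM$ is given by $\zeta\in\cH$ and the finitely many parameters of the rational function $\ell$. In these variables $\cM$ is an open set, if $\cH$ has the $C^1(\gamma)$-norm. We work locally, with branches of roots and logarithms fixed. All objects below are holomorphic along finite-dimensional holomorphic families in $\cM$, and $\p_X$ is the directional derivative at fixed $z$. In particular $[X,Y]=\p_XY-\p_YX$.

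\subsection{Flat metric}

Let $\cA$ be the ring of pairs in $\cH\times\cH$ whose components extend meromorphically to the exterior and to the disks respectively, with poles only at $\varphi_0,\dots,\varphi_m$. Let $\cL$ be the ring of germs along $\gamma\cup\{\varphi_0,\dots,\varphi_m\}$ that are holomorphic along $\gamma$ and meromorphic at each $\varphi_k$. A germ given on some components of this set is extended by zero to the others. For $F\in\cA$, define $\tilde F\in\cL$ to be the jump of $F$ (first component minus second) near $\gamma$, and $F$ itself near each $\varphi_k$. Put
\begin{align*}
\cO&=\{f\in\cL: f\text{ is holomorphic at every }\varphi_k,\ f(\infty)=0\},\\
\cN&=\{f\in\cO: f=0\text{ near }\gamma\}.
\end{align*}
We define a trace on $\cL$, and extend $\Pi$ to $\cL$, by
\[
\tr f=-\frac1{2\pi\ii}\oint_\gamma f\,dz-\sum_{k=0}^m\res_{z=\varphi_k}f\,dz,\qquad (\Pi f)(q)=\tr\frac{f}{z-q}.
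\]

\begin{lem}\label{cauchy}
\begin{enumerate}
\item[(i)] $\Pi f$ is the only $F\in\cA$ with $\tilde F-f\in\cN$.
\item[(ii)] The trace vanishes on $z$-derivatives and on every $\tilde F$. Moreover, $\tr(f\cO)=0$ if and only if $f\in\cN$.
\item[(iii)] $\Pi$ commutes with $\p/\p z$, and both $\Pi$ and $\tr$ commute with $\p_X$.
\end{enumerate}
\end{lem}

\begin{proof}
Cauchy's formula gives $\Pi f=(f_-,-f_+)+f_{\infty,\ge0}+\sum_{k\ge1}f_{\varphi_k,<0}$, which has the property in (i). If $\tilde F\in\cN$, then $F$ is entire and vanishes at $\infty$, so $F=0$. In (ii), $\tr f'=0$ is clear and $\tr\tilde F=0$ is the residue theorem on the two sides of $\gamma$. The last claim follows by comparing Laurent coefficients on each $\gamma_i$ and at each $\varphi_k$. For (iii), write the residues as integrals over fixed circles and differentiate under the integral sign, integrating by parts in the case of $\p/\p z$.
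\end{proof}

By (C2), $\tl'$ is invertible in $\cL$. By (C1), the tangent vectors are the elements of $\cA$ that are $O(z^{n_0-2})$ at $\infty$ and have poles of order at most $n_k+1$ at the other $\varphi_k$. Thus
\[
T_\lambda\cM=\{X\in\cA:\tilde X/\tl'\in\cO\}.
\]
Replacing $\ell$ by $\lambda=\ell+\Pi\zeta$ in \eqref{metric} changes the integrands of the residues by $O(z^{-2})$ at $\infty$ and by $O(1)$ at the other poles. Hence \eqref{metric} and \eqref{K} read
\begin{equation}\label{trK}
\la X,Y\ra=\tr\frac{\tilde X\tilde Y}{\tl'},\qquad K(X,Y)=\Pi\frac{\tilde X\tilde Y}{\tl'} .
\end{equation}
For $f\in\cO$ put $X_f=\Pi(f\tl')$. Then $\tilde X_f-f\tl'\in\cN$, so $X_f$ is tangent. Every tangent vector $X$ arises in this way, from $f=\tilde X/\tl'$. Since $\tr$ and $\Pi$ annihilate $\cN\cO$, we have
\begin{equation}\label{Xf}
\la X_f,Y\ra=\tr(f\tilde Y),\qquad \la X_f,X_g\ra=\tr(fg\tl'),\qquad K(X_f,Y)=\Pi(f\tilde Y).
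\end{equation}
For $u=t_{i,s},\,h_{0,j},\,h_{k,r}$ let $f_u$ be the germ $-w_i^s$ along $\gamma_i$, the germ $\lambda_0^{-j}$ at $\infty$, and the germ $-\lambda_k^{-r}$ at $\varphi_k$, respectively. We set $\p_u=X_{f_u}$; the next proposition justifies the notation.

\begin{prop}\label{flat}
The form \eqref{metric} is nondegenerate, with Levi-Civita connection
\begin{equation}\label{conn}
\nabla_XY=\p_XY-K(X,Y)' .
\end{equation}
Every tangent vector extends locally to a parallel field, so the metric is flat. The fields $\p_u$ and the forms $du$ are parallel and dual to each other. The nonzero products $\eta_{uv}=\la\p_u,\p_v\ra$ are
\begin{equation}\label{gram}
\la\p_{t_{i,s}},\p_{t_{i,-d_i-s}}\ra=-d_i,\quad \la\p_{h_{0,j}},\p_{h_{0,n_0-j}}\ra=n_0,\quad \la\p_{h_{k,r}},\p_{h_{k,n_k-r}}\ra=n_k .
\end{equation}
\end{prop}

\begin{proof}
If $Y$ is orthogonal to all $X_f$, then $\tilde Y\in\cN$ and $Y=0$ by Lemma~\ref{cauchy}.

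Let $\delta_Xg=\p_Xg-(\tilde X/\tl')g'$ be the derivative at fixed $\tl$. This derivation preserves $\cO$, and
\begin{equation}\label{delta}
\p_X(g\tl')=(\delta_Xg)\tl'+(g\tilde X)'.
\end{equation}
Applying $\Pi$ gives $\nabla_XX_g=X_{\delta_Xg}$, so \eqref{conn} is a connection on the tangent bundle. It is torsion-free because $K$ is symmetric. Applying $\tr$, with $fg$ in place of $g$, shows that it preserves the metric.

At a given point of $\cM$, any $f\in\cO$ is a function of $\tl$ in the following sense. It is a power series in $1/\lambda_k$ at $\varphi_k$. Since $\zeta'\ne0$, it is also a holomorphic function of $\zeta$ on each of finitely many short arcs covering $\gamma$. We \emph{freeze} $f$ by keeping these functions fixed while $\lambda$ varies. Then $\delta_Xf=0$, so $X_f$ is a parallel field near the given point. In particular the $\p_u$ are parallel.

Using $w_i$ and $\lambda_k$ as variables of integration, we obtain \eqref{gram} from \eqref{Xf}, and from \eqref{coord} we obtain
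\begin{equation}\label{uflat}
u^\flat:=\sum_v\eta_{uv}v=-\tr(zf_u\tl').
\end{equation}
As $\delta_Xz=-\tilde X/\tl'$, identity \eqref{delta} gives $\p_Xu^\flat=\tr(f_u\tilde X)=\la\p_u,X\ra$. This proves the claims about $du$.
\end{proof}

Suppose that each $w_i$ is injective on $\gamma_i$, as is implicit in \cite{MWZ}, where $w_i$ is inverted. Then the powers of $w_i$ span a dense space of germs along $\gamma_i$ by Runge's theorem, so the forms $du$ separate tangent vectors. Our proofs do not need this assumption.

\subsection{Frobenius algebra of the tangent space}

\begin{prop}\label{algebra}
Formula \eqref{prod} defines a commutative associative multiplication on $T_\lambda\cM$. Its unit is the parallel field $e$, and $\la X\circ Y,Z\ra=\la X,Y\circ Z\ra$.
\end{prop}

\begin{proof}
Write $K=K(X,Y)$. The germ $\tilde X\tilde Y/\tl'-\tilde K$ lies in $\cN$ and equals $(X\circ Y)/\lambda'$ at each $\varphi_k$. Hence $X\circ Y$ is tangent. Taking the trace of this germ gives
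\begin{equation}\label{counit}
\la X,Y\ra=-\res_{z=\infty}\frac{X\circ Y}{\lambda'}\,dz .
\end{equation}

Near $\gamma$, every pair $F$ is uniquely $\sigma_F+\tau_F\lambda'$ with $\sigma_F,\tau_F\in\cH$, where $\tau_F$ is the jump of $F$ divided by $\zeta'$. By \eqref{trK}, $\tau_K=\tau_X\tau_Y$. So the terms with $\lambda'^2$ cancel in \eqref{prod}, leaving
\[
X\circ Y=\sigma_X\sigma_Y+(\sigma_X\tau_Y+\sigma_Y\tau_X-\sigma_K)\lambda' .
\]
Thus $\sigma_{X\circ Y}=\sigma_X\sigma_Y$. The associator $\Delta=(X\circ Y)\circ Z-X\circ(Y\circ Z)$ therefore has $\sigma_\Delta=0$, that is, $\Delta=\tau_\Delta\lambda'$ near $\gamma$. On the other hand, both terms of $\Delta$ are congruent to $XYZ$ modulo $\lambda'\cA$, so $\Delta=\lambda'F$ with $F\in\cA$. The zeros of $a'$ and $\ha'$ are isolated, so both components of $F$ equal $\tau_\Delta$, and $F$ has no jump. As $\Delta$ is tangent, $\tilde F\in\cN$, and hence $F=0$.

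This proves associativity. Commutativity is clear, and invariance follows from \eqref{counit}.

If $n_0\ge2$, then $e=(\lambda_0')_{\infty,\ge0}=1$. If $n_0=1$, then $e=(\lambda')_{\infty,\ge0}-\Pi\tl'=1-\lambda'$. For tangent $Y$, formula \eqref{trK} gives $K(1,Y)=0$ and $K(\lambda',Y)=Y$. So $e\circ Y=Y$ in both cases.
\end{proof}

\subsection{Cotangent spaces}

Consider covectors $\nu(Y)=\int Y(q)\,d\nu(q)$, where $\nu$ is a complex measure with compact support in $\mathbb{C}\setminus(\gamma\cup\{\varphi_1,\dots,\varphi_m\})$. For a tangent vector $X$ put
\begin{equation}\label{CX}
(C_X\nu)(z)=\int\frac{X(q)\lambda'(z)-\lambda'(q)X(z)}{z-q}\,d\nu(q).
\end{equation}

\begin{lem}\label{dual}
The vector $C_X\nu$ is tangent, and $\la C_X\nu,Y\ra=\nu(X\circ Y)$. In particular it depends only on the covector defined by $\nu$.
\end{lem}

\begin{proof}
It suffices to treat a unit mass at $q$ and then integrate. The integrand of \eqref{CX} is regular at $z=q$ and has the growth of a tangent vector at each $\varphi_k$. By \eqref{trK}, its scalar product with $Y$ is
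\[
X(q)\tr\frac{\tilde Y}{z-q}-\lambda'(q)\tr\frac{\tilde X\tilde Y/\tl'}{z-q}=X(q)Y(q)-\lambda'(q)K(X,Y)(q).\qedhere
\]
\end{proof}

\begin{prop}\label{same}
The map \eqref{etamap} is onto $T_\lambda\cM$ and takes \eqref{coprod} to \eqref{prod}.
\end{prop}

\begin{proof}
A pair $\vo$ acts on $X=(\xi,\hx)$ by $\vo(X)=\frac1{2\pi\ii}\oint_\gamma(\omega\xi+\ho\hx)\,dz$. Moving the contour slightly outwards in the first term and inwards in the second, we see that Lemma~\ref{dual} applies, with
\[
C_X\vo=\lambda'\,\Pi(\omega\xi+\ho\hx)-X\,\Pi(\omega a'+\ho\ha').
\]
The right side vanishes for $X=\lambda'$, so $C_e\vo=\eta(\vo)$. The lemma and invariance now give $\la\eta(\vo),X\ra=\vo(X)$ and $C_X\vo=X\circ\eta(\vo)$.

Put $\psi=(\omega_1a')_+-(\ho_1\ha')_-$ and $\rho=\omega_2a'+\ho_2\ha'$. Then \eqref{coprod} equals $(\omega_2\psi-\omega_1\rho_-,\ \ho_2\psi+\ho_1\rho_+)$. Since $\oint_\gamma fg_\pm\,dz=\oint_\gamma f_\mp g\,dz$, we get
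\[
(\vo_1\circ\vo_2)(X)=\vo_1(C_X\vo_2)=\la\eta(\vo_1)\circ\eta(\vo_2),X\ra ,
\]
which proves that $\eta$ is multiplicative.

Finally, $X_f$ depends on the germ $f_k$ of $f$ at $\varphi_k$ only through a finite jet. So we may take $f_0$ polynomial in $1/(z-\varphi_1)$ and the other $f_k$ polynomial in $z$. Then $\tr(f\tilde Y)=\vo(Y)$ for $\vo=(f_0-f,\ f-\sum_{k\ge1}f_k\one_{\gamma_k})$, and hence $X_f=\eta(\vo)$.
\end{proof}

\subsection{Euler vector field}

\begin{prop}\label{euler}
The field $E$ satisfies \eqref{axE} with $d=1-2/n_0$. Moreover, $\p_Eu=(\deg u)u$ and $[\p_u,E]=(\deg u)\p_u$.
\end{prop}

\begin{proof}
The flow of $E$ at time $\epsilon$ is $(\Phi\lambda)(z)=b^{n_0}\lambda(z/b)$ with $b=\exp(\epsilon/n_0)$. For given germs it is defined when $\epsilon$ is small, and it acts on tangent vectors by the same formula. Rescaling $z$ in the integrals gives
\begin{gather*}
\la\Phi X,\Phi Y\ra=b^{n_0+2}\la X,Y\ra,\qquad \Phi X\circ\Phi Y=b^{n_0}\Phi(X\circ Y),\\
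u(\Phi\lambda)=b^{n_0\deg u}u(\lambda),\qquad \Phi(\p_u|_\lambda)=b^{n_0\deg u}\p_u|_{\Phi\lambda}.
\end{gather*}
Differentiation at $\epsilon=0$ gives all claims except $\nabla\nabla E=0$. For parallel $X,Y,Z$, the expression $\la\nabla_X\nabla_YE,Z\ra$ is symmetric in $X,Y$ by flatness. It is skew in $Y,Z$ because $(\Lie_E\eta)(Y,Z)$ is constant. So it vanishes.
\end{proof}

\subsection{Periods}

A \emph{weighted cycle} $Q$ is a finite collection of oriented arcs avoiding the $\varphi_k$. Each arc carries a weight $Q(y,\hy)$, a holomorphic germ continued along the path traced by $(y,\hy)=(a,\ha)$. We impose two conditions.
\begin{itemize}
\item Each arc lies in $\gamma$, or lies in the closed exterior and has a weight depending only on $y$, or lies in a disk and has a weight depending only on $\hy$.
\item The weights are \emph{balanced}: at each endpoint, the incoming germs and the outgoing germs have the same sum.
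\end{itemize}
Arcs and weights stay fixed when $\lambda$ varies. Summing over the arcs, we define
\[
\theta_Q=\frac1{2\pi\ii}\int Q(a,\ha)\,dz,\qquad B_Q(z)=\frac1{2\pi\ii}\int\frac{Q(a(q),\ha(q))}{q-z}\,dq .
\]
The partial derivatives of $Q$ are balanced too, so the integrations by parts below have no boundary terms. Put $\sD=\p_y+\p_{\hy}$ and $\sE=y\p_y+\hy\p_{\hy}$.

\begin{lem}\label{key}
For every weighted cycle $Q$ and parallel fields $X,Y$,
\begin{align}
\p_X\p_Y\theta_Q&=\p_{X\circ Y}\theta_{\sD Q},\label{hess}\\
\p_{X\circ Y}\theta_Q&=\la B_Q'X-\lambda'\p_XB_Q,\ Y\ra,\label{lax}\\
\p_E\theta_Q&=\theta_{\sE Q}+\tfrac1{n_0}\theta_Q.\label{hom}
\end{align}
In \eqref{lax} the function $B_Q'X-\lambda'\p_XB_Q$, defined off the arcs, extends to a tangent vector.
\end{lem}

\begin{proof}
Write $X=(\xi_1,\hx_1)$, $Y=(\xi_2,\hx_2)$, $K(X,Y)=(\kappa,\hat\kappa)$ and $X\circ Y=(\xi,\hx)$. By \eqref{conn}, $\p_X\p_Y\lambda=(\kappa',\hat\kappa')$. The chain rule gives
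\begin{align*}
\p_X\p_YQ-(Q_y\kappa+Q_{\hy}\hat\kappa)'={}&Q_{yy}(\xi_1\xi_2-a'\kappa)+Q_{\hy\hy}(\hx_1\hx_2-\ha'\hat\kappa)\\
&+Q_{y\hy}(\xi_1\hx_2+\hx_1\xi_2-\ha'\kappa-a'\hat\kappa).
\end{align*}
The first two brackets on the right are $\xi$ and $\hx$. The third is $\xi+\hx$, because the jump of $K$ satisfies
\[
(a'-\ha')(\kappa-\hat\kappa)=(\xi_1-\hx_1)(\xi_2-\hx_2).
\]
So the right side is $\p_{X\circ Y}(\sD Q)$, and integration gives \eqref{hess}.

Next, $d\theta_Q(X)=\frac1{2\pi\ii}\int(Q_y\xi_1+Q_{\hy}\hx_1)\,dq$. Since $Q_y$ and $Q_{\hy}$ are balanced, we may move the arcs and their endpoints slightly off $\gamma$, outwards in the first term and inwards in the second. Thus Lemma~\ref{dual} applies to $d\theta_Q$. The formulas
\[
B_Q'=\frac1{2\pi\ii}\int\frac{Q_ya'+Q_{\hy}\ha'}{q-z}\,dq,\qquad
\p_XB_Q=\frac1{2\pi\ii}\int\frac{Q_y\xi_1+Q_{\hy}\hx_1}{q-z}\,dq
\]
show that $C_X(d\theta_Q)=B_Q'X-\lambda'\p_XB_Q$, which proves \eqref{lax}.

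For \eqref{hom}, integrate $\p_EQ=\sE Q-\frac z{n_0}\frac{d}{dz}Q(a,\ha)$ by parts.
\end{proof}

We now list the cycles that we need. Let $S_0$ be a large circle and $S_k$ a small circle about $\varphi_k$, all counterclockwise. From a point of $\gamma_i$ draw a simple arc $\beta_i$ through the exterior to $S_0$, and a simple arc $\hat\beta_i$ through $D_i$ to $S_i$. A circle that meets such an arc is taken to start and end at the meeting point. Write $[S;Q]$ for the arc $S$ with weight $Q$, and let $L_p(y)=\frac{y^p}{p!}(\log y-c_p)$. Put
\begin{align*}
P_{i,p}&=\Big[\gamma_i;\frac{y^p}{p!}\frac{\log(y-\hy)}{d_i}\Big]+\Big[\beta_i;2\pi\ii\frac{y^p}{p!}\Big]-\Big[S_0;\frac{L_p(y)}{n_0}\Big],\\
\hat P_{i,p}&=\Big[\gamma_i;\frac{\hy^p}{p!}\frac{\log(y-\hy)}{d_i}\Big]+\Big[\hat\beta_i;2\pi\ii\frac{\hy^p}{p!}\Big]+\Big[S_i;\frac{L_p(\hy)}{n_i}\Big].
\end{align*}
These are balanced, because $\log w_i$, $\log\lambda_0$, $\log\lambda_i$ increase by $2\pi\ii$, $2\pi\ii$, $-2\pi\ii$ along $\gamma_i$, $S_0$, $S_i$ respectively. For $s\ne-d_i$ and $r\ne n_k$, define
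\begin{gather*}
Q_{t_{i,s},p}=\Big[\gamma_i;\frac{d_i}{s+d_i}(y-\hy)^{s/d_i}\,\frac{y^{p+1}-\hy^{p+1}}{(p+1)!}\Big],\\
Q_{h_{0,j},p}=[S_0;g_{p,j/n_0}(y)],\qquad Q_{h_{k,r},p}=[S_k;g_{p,r/n_k}(\hy)],\\
Q_{t_{i,-d_i},p}=d_iP_{i,p},\qquad Q_{h_{i,n_i},p}=n_i(\hat P_{i,p}-P_{i,p}),
\end{gather*}
and let $\theta_{u,p}=\theta_{Q_{u,p}}$. Then
\begin{equation}\label{dens}
\sD Q_{u,p+1}=Q_{u,p},\qquad \theta_{u,0}=u^\flat .
\end{equation}
Indeed, $\sD$ annihilates functions of $y-\hy$, and $d/dy$ lowers the index $p$ of $y^p/p!$, $g_{p,\epsilon}$ and $L_p$ by one. For the second identity use $\theta_Q=-\frac1{2\pi\ii}\int z\,dQ$. For the cycles without logarithms this is \eqref{uflat}. For $P_{i,0}$ and $\hat P_{i,0}$ it gives $-t_{i,0}$ and $h_{i,0}-t_{i,0}$, as required by \eqref{gram}.

\subsection{Potential}

Let $\mathbf{u}_0$ be the finite subset of $\mathbf{u}$ consisting of the $t_{i,-d_i}$ and all the coordinates $h$. Every tangent vector has a unique expression
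\begin{equation}\label{split}
Z=-\Pi G'+\sum_{u\in\mathbf{u}_0}Z^u\p_u,\qquad G\in\cH,\qquad \oint_{\gamma_i}G\,\frac{d\zeta}{\zeta}=0\quad(1\le i\le m).
\end{equation}
To see this, note that the jump of \eqref{split} on $\gamma_i$ is $-G'-Z^{t_{i,-d_i}}\zeta'/\zeta$. Since $\oint_{\gamma_i}d\zeta/\zeta\neq0$, exactly one choice of $Z^{t_{i,-d_i}}$ and of normalized $G$ matches the jump of $Z$. What remains is some $X_f$ with $f\in\cN$. Expanding $f$ in powers of the $1/\lambda_k$ writes it as a combination of the independent vectors $\p_h$, because higher powers contribute zero.

Define a $1$-form $\alpha$ by
\[
\alpha(Z)=\frac1{2\pi\ii}\oint_\gamma G\,\frac{a+\ha}2\,dz+\sum_{u\in\mathbf{u}_0}Z^u\theta_{u,1}.
\]

\begin{prop}\label{potential}
The tensor $\nabla c$ is symmetric, and $\mathcal{F}=\alpha(E)/(3-d)$ satisfies $\nabla^3\mathcal{F}=c$.
\end{prop}

\begin{proof}
Given a tangent vector $Z$, freeze $G$ as a function of $\zeta$ and keep the $Z^u$ constant. This preserves the normalization in \eqref{split} and extends $Z$ to a parallel field. For this field $\alpha(Z)=\theta_Q$, where
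\[
Q=\Big[\gamma;\frac{y+\hy}2\,G(y-\hy)\Big]+\sum_{u\in\mathbf{u}_0}Z^uQ_{u,1}.
\]
By \eqref{dens}, $\theta_{\sD Q}=\frac1{2\pi\ii}\oint_\gamma G\,dz+\sum Z^uu^\flat$. By \eqref{Xf} its differential is $\la Z,\cdot\,\ra$. So \eqref{hess} gives $\p_X\p_Y\alpha(Z)=\la Z,X\circ Y\ra$ for parallel $X,Y$, that is,
\[
\nabla^2\alpha=c .
\]
By flatness, $\nabla c=\nabla^3\alpha$ is symmetric in its first two arguments, and hence in all four. Since $\nabla\nabla E=0$, the Leibniz rule gives, for parallel $X,Y,Z$,
\begin{align*}
\p_X\p_Y\p_Z\,\alpha(E)={}&(\nabla_Ec)(X,Y,Z)+c(\nabla_XE,Y,Z)\\
&+c(X,\nabla_YE,Z)+c(X,Y,\nabla_ZE).
\end{align*}
This is $(\Lie_Ec)(X,Y,Z)$, and $\Lie_Ec=(3-d)c$ by Proposition~\ref{euler}. Finally, $3-d=2+2/n_0\neq0$.
\end{proof}

Propositions \ref{flat}, \ref{algebra}, \ref{same}, \ref{euler} and \ref{potential} together prove Theorem~\ref{thm1}.

\section{Principal hierarchy for $\cM$}

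\subsection{Hamiltonian densities}

We recall the definition of the hierarchy \cite{Dub,DZ}, in the form used in \cite{MWZ}. Put $\mu_u=1-\frac d2-\deg u$. One needs densities $\theta_{u,p}$ such that
\begin{gather}
\theta_{u,0}=u^\flat,\qquad \p_X\p_Y\theta_{u,p+1}=\p_{X\circ Y}\theta_{u,p}\quad\text{for parallel }X,Y,\label{cal1}\\
\p_E\p_v\theta_{u,p}=(p+\mu_u+\mu_v)\p_v\theta_{u,p}+\sum_{u'}R^{u'}_u\,\p_v\theta_{u',p-1}\qquad(p\ge1).\label{cal2}
\end{gather}
Here $R\p_u=\sum R^{u'}_u\p_{u'}$ is a constant nilpotent operator that is symmetric for $\eta$ and raises $\mu$ by one. (The general definition also allows terms that raise $\mu$ by more; they do not occur here.) The flows are determined by
\begin{equation}\label{flows}
\Big\la\frac{\p\lambda}{\p T^{u,p}},Y\Big\ra=\p_x\big(\p_Y\theta_{u,p+1}\big)\quad\text{for all parallel }Y.
\end{equation}

\begin{prop}\label{calib}
Put $e_i=\p_{t_{i,0}}+\p_{h_{i,0}}$ and $e_0=\sum_{i=1}^me_i$. The periods $\theta_{u,p}$ satisfy \eqref{cal1} and \eqref{cal2} with
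\[
RX=\frac{\la e_0,X\ra}{n_0}\,e_0-\sum_{i=1}^m\frac{\la e_i,X\ra}{d_i}\,e_i+\sum_{i=1}^m\Big(\frac1{d_i}+\frac1{n_i}\Big)\la\p_{h_{i,0}},X\ra\,\p_{h_{i,0}} .
\]
\end{prop}

\begin{proof}
The operator $R$ is visibly symmetric. By \eqref{gram} it annihilates every $\p_u$ except $\p_{t_{i,-d_i}}$ and $\p_{h_{i,n_i}}$. These have $\mu=-\frac12$ and their images have $\mu=\frac12$, so $R^2=0$.

Equations \eqref{cal1} follow from \eqref{dens} and \eqref{hess}. The weights without logarithms are homogeneous of degree $p+\mu_u+\frac12$, while
\begin{align*}
(\sE-p)P_{i,p}&=\tfrac1{d_i}[\gamma_i;y^p/p!]-\tfrac1{n_0}[S_0;y^p/p!],\\
(\sE-p)\hat P_{i,p}&=\tfrac1{d_i}[\gamma_i;\hy^p/p!]+\tfrac1{n_i}[S_i;\hy^p/p!].
\end{align*}
For $p\ge1$, both brackets in the second line have period $\theta_{h_{i,0},p-1}$. The period of $[\gamma_i;y^p/p!]$ is $\theta_{t_{i,0},p-1}+\theta_{h_{i,0},p-1}$, and that of $[S_0;y^p/p!]$ is the sum of these over $i$. Thus \eqref{hom} gives, for every $u$,
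\[
\p_E\theta_{u,p}=\Big(p+\mu_u+1-\frac d2\Big)\theta_{u,p}+\sum_{u'}R^{u'}_u\theta_{u',p-1}.
\]
Applying $\p_v$ and using $[\p_v,E]=(\deg v)\p_v$, we obtain \eqref{cal2}.
\end{proof}

\subsection{Lax equations and the genus-zero Whitham hierarchy}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Take $X=\p_x\lambda$. By \eqref{cal1} the right side of \eqref{flows} is $\p_{X\circ Y}\theta_{u,p}$. So \eqref{lax} gives all the flows at once:
\begin{equation}\label{allflows}
\frac{\p\lambda}{\p T^{u,p}}=\{B_{Q_{u,p}},\lambda\}.
\end{equation}
It remains to evaluate the Cauchy integrals, and we may take $z$ inside $S_0$ and outside the other $S_k$. For single-valued $f$, the integral $\frac1{2\pi\ii}\oint\frac{f(q)\,dq}{q-z}$ over $\gamma_i$, $S_0$, $S_k$ equals, respectively,
\begin{equation}\label{eval}
-\Pi(f\one_{\gamma_i}),\qquad f_{\infty,\ge0},\qquad -f_{\varphi_k,<0}.
\end{equation}
This gives $B_{Q_{u,p}}=B_{u,p}$ for the cycles without logarithms.

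For the others, cut the region between $\gamma$ and $S_0$ along $\beta_i$, and cut the annulus between $\gamma_i$ and $S_i$ along $\hat\beta_i$. If $g$ is meromorphic in the region concerned, with no poles on the contours, the residue theorem gives
\begin{align*}
\int_{\beta_i}g\,dq&=\frac1{2\pi\ii}\Big(\oint_{S_0}-\oint_{\gamma}\Big)g\log(q-\varphi_i)\,dq-\sum\res g\log(q-\varphi_i)\,dq,\\
\int_{\hat\beta_i}g\,dq&=\frac1{2\pi\ii}\Big(\oint_{S_i}-\oint_{\gamma_i}\Big)g\log(q-\varphi_i)\,dq+\sum\res g\log(q-\varphi_i)\,dq .
\end{align*}
Insert these identities, with $g=\lambda(q)^p/(p!\,(q-z))$, into $B_{P_{i,p}}$ and $B_{\hat P_{i,p}}$. The integrands on the circles become single-valued, and \eqref{eval} gives the first two terms of $A_{i,p}$ and of $\hat A_{i,p}$. The residue at $q=z$ gives the third. Hence $B_{P_{i,p}}=A_{i,p}$ and $B_{\hat P_{i,p}}=\hat A_{i,p}$.
\end{proof}

With $g=\lambda(q)^p/p!$, the same two identities turn our logarithmic periods into the densities of \cite[Section~3.3]{MWZ}. The other densities agree by definition, so the two hierarchies have the same normalization. The branches of the logarithms may be chosen freely, independently of $p$. A change of branch adds closed circles weighted by constant multiples of $y^p/p!$ or $\hy^p/p!$, which affects neither \eqref{dens} nor Proposition~\ref{calib}.

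\begin{proof}[Proof of Corollary~\ref{cor}]
An equation $\p\lambda/\p s=\{B,\lambda\}$ implies the same equation for each root $\lambda_i$. So we only have to find the generators \eqref{whitham}. Up to nonzero constants, the $B_{h_{j,r},p}$ with $j\ge1$ and $r<n_j$ give all the $-(\lambda_j^k)_{\varphi_j,<0}$. Likewise the $B_{h_{0,j},p}$ give the $(\lambda_0^k)_{\infty,\ge0}$ with $n_0\nmid k$.

For $k=(p+1)n_0$, the cycles $[S_0;y^{p+1}]$ and $(p+1)!\sum_i(Q_{t_{i,0},p}+Q_{h_{i,0},p})$ have the same period. By \eqref{lax} they define the same flow, whose generator is $(\lambda_0^k)_{\infty,\ge0}$.

Finally, for $p=0$ the truncated terms in $A_{i,0}$ and $\hat A_{i,0}$ are constants, and $\log(z-\varphi_i)$ is holomorphic in $D_j$ for $j\neq i$. Hence $\hat A_{i,0}-A_{i,0}=\log(z-\varphi_i)$ up to constants. The corresponding Whitham flow is $\frac1{n_i}\,\p/\p T^{h_{i,n_i},0}$.
\end{proof}

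\section{Conclusion}

The Frobenius structure of $\cM$ comes from the two identities
\[
XY=X\circ Y+\lambda'K(X,Y),\qquad \p_XY=\nabla_XY+K(X,Y)' .
\]
Its Hamiltonian densities are the periods of weighted cycles, and by \eqref{allflows} its Lax generators are the Cauchy integrals of the same cycles. The components of $c$, the double-integral form of the potential and the second Hamiltonian structure, all computed in \cite{MWZ}, are not needed for the main theorems, and we have not rederived them.

\end{document}
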